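\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem*{prob*}{Problem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On smooth functions that preserve the rationals\\
(The critical growth of denominators)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rational fraction over $\mathbb Q$ sends $p/q\in[0,1]$ to a rational number whose denominator is $O(q^t)$ for some $t$. Lelis, Moreira and Silva showed that transcendental functions of class $C^k$ can do the same when $t>2k$. They asked for the maximal differentiability of such functions, more generally on algebraic numbers of bounded degree. We prove that, on the rationals, the critical exponent is $t=k$. If $t<k$, every such function is piecewise a rational fraction. If $t=k$, there are only countably many of them. If $t>k$, uncountably many of them are nowhere analytic. For every $t>2$, the supremum of the H\"older regularities of the transcendental examples is exactly $t$. For algebraic numbers of bounded degree, we determine the maximal differentiability up to a factor that depends only on the degrees. Finally, we show that the derivatives can be subjected to the same kind of arithmetic conditions.
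\end{abstract}

\section{Introduction}

Let $R(X)\in\mathbb Q(X)$ be of degree $n$ and without poles in $[0,1]$. For every fraction $p/q\in[0,1]$, the number $R(p/q)$ is rational and its denominator satisfies $\den R(p/q)\ll q^n$. This paper is about the converse: how smooth must a function with such a property be before it has to be a rational fraction?

Throughout, fractions are written in lowest terms. The height $H(\alpha)$ of an algebraic number is the largest modulus of the coefficients of its minimal polynomial over $\mathbb Z$, so that $H(p/q)=q$ on $[0,1]$. For a real number $s>0$, a function on $[0,1]$ is of class $C^s$ when it is $\lfloor s\rfloor$ times continuously differentiable and, if $s\notin\mathbb N$, its derivative of order $\lfloor s\rfloor$ is H\"older continuous of exponent $s-\lfloor s\rfloor$.

\begin{defi}
For $s>0$ and $t\ge0$, we denote by $E(s,t)$ the set of functions $f:[0,1]\to\mathbb R$ of class $C^s$ such that, for all $p/q\in[0,1]$,
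\begin{equation}\label{eq:den}
f(p/q)\in\mathbb Q\quad\textup{and}\quad \den f(p/q)\ll q^t,
\end{equation}
where the implied constant may depend on $f$.
\end{defi}

We say that $f$ is {\em algebraic} on an interval when $G(x,f(x))$ vanishes there for some non-zero $G\in\mathbb Z[X,Y]$, and {\em nowhere algebraic} when this happens on no interval of positive length. A {\em rational spline} of degree at most $t$ is a continuous function $f$ on $[0,1]$ for which there are rational numbers $0=x_0<\cdots<x_\ell=1$ such that, on each $[x_{i-1},x_i]$, $f$ is an element of $\mathbb Q(X)$ of degree at most $t$. Such a spline satisfies \eqref{eq:den}. By an affine change of variable, $[0,1]$ can be replaced everywhere by any compact interval with rational endpoints.

\medskip

Condition \eqref{eq:den} is what makes Maillet's theorem \cite{maillet} work: a non-constant element of $\mathbb Q(X)$ maps Liouville numbers to Liouville numbers. Mahler \cite{mahler} asked whether a transcendental entire function can have the latter property, and Marques and Moreira \cite{mm} were thus led to look for transcendental functions that satisfy \eqref{eq:den}. None is analytic on $[0,1]$, by a counting theorem of Pila \cite{pila}; see also \cite{lmmt,lombardo,marques1}. Marques has since answered Mahler's question in the negative \cite{marques2}.

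Functions of finite smoothness behave differently. To our knowledge, the best results about them are the following ones, from \cite[Theorems 1.1 and 1.2]{lms}.

\begin{theo*}[Lelis-Moreira-Silva]
Let $k\ge1$ and $n\ge 1$ be integers.
\begin{itemize}
\item[$(i)$] If $t>2k$, then $E(k,t)$ is uncountable and dense in $C^k$.
\item[$(ii)$] Let $f$ be of class $C^{2n+1}$ on an interval around $0$, where it satisfies \eqref{eq:den} with $t=n$. If moreover $f(0),f'(0),\ldots,f^{(2n)}(0)$ are rational, then $f\in\mathbb Q(X)$.
\end{itemize}
\end{theo*}

This leaves open essentially the whole range $k/2\le t\le 2k$, even if one grants the assumption on the derivatives at $0$. At the end of \cite{lms}, the authors ask for the maximal differentiability allowed by such constructions, in the wider setting of algebraic numbers. We put their question in the following quantified form.

\begin{prob*}
Let $d,D\ge1$ be integers and let $t>0$. Does there exist a non-algebraic function $f$ that maps every algebraic number $\alpha\in[0,1]$ of degree at most $d$ to an algebraic number of degree at most $D$, with $H(f(\alpha))\ll H(\alpha)^t$? What is the maximal differentiability of such a function? Can similar conditions be imposed on its derivatives?
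\end{prob*}

Our main result is the answer in the rational case $d=D=1$: {\em for functions of class $C^k$, the transition takes place at $t=k$.} Neither of the two known bounds is therefore the true one. In the general case, we answer the two existence questions and we obtain the order of magnitude of the maximal differentiability. The precise statements follow, together with comments on the proofs and on what they leave open.

\medskip

\noindent{\bf{\em $\bullet$ Rigidity when the smoothness exceeds the exponent.}}
Our first theorem involves only the values at rational points, hence it applies for every $d$.

\begin{theo}\label{theo:1}
Let $s>0$ and $t\ge0$ be real numbers, and let $f:[0,1]\to\mathbb R$ be of class $C^s$.
\begin{itemize}
\item[$(i)$] Assume that, for every $p/q\in[0,1]$, the number $f(p/q)$ is algebraic of degree at most $D$ and $H(f(p/q))\ll q^t$. If $s>(2D-1)t$, then $f$ is algebraic on $[0,1]$.
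\item[$(ii)$] If $f\in E(s,t)$ and $s>t$, then $f$ is a rational spline of degree at most $t$.
\item[$(iii)$] If $f\in E(s,t)$, $s>t$ and $s\ge2\lfloor t\rfloor$, then $f\in\mathbb Q(X)$.
\end{itemize}
\end{theo}

Assertion $(iii)$ removes the assumption on the derivatives from the theorem of Lelis, Moreira and Silva, and it lowers $2n+1$ to $2n$. It cannot be lowered further. Indeed, put $z=x-\frac12$ and consider the function equal to $z^n$ for $z\le0$ and to $z^n/(1+z^n)$ for $z\ge0$. It belongs to $E(s,n)$ for every $s<2n$, and it is not in $\mathbb Q(X)$. This example also shows that splines cannot be avoided in $(ii)$. For entire functions, $(i)$ is due to Marques \cite{marques1}, who deduced it from a counting theorem for subanalytic sets.

The proof places the points of a short arc of the graph on an auxiliary algebraic curve, as in the method of Bombieri and Pila \cite{bp,pila}. We do not count these points, however. We use only a bounded number of them in each Farey interval, and we show that the curve does not change when the interval is subdivided. The general plan, in which a relation given by the box principle is propagated step by step, is that of Perelli and Zannier \cite{pz} for integer sequences.

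\medskip

\noindent{\bf{\em $\bullet$ Nowhere algebraic functions of maximal smoothness.}}
The case $d=1$ of the next result shows that the condition $s>t$ in Theorem \ref{theo:1}$(ii)$ is optimal for every $t>2$.

\begin{theo}\label{theo:2}
Let $d\ge1$ be an integer, let $t>2d$ and set $\sigma:=t/d$. Let $g\in C^\infty(\mathbb R)$, let $k<\sigma$ be a non-negative integer and let $\varepsilon>0$. There exist uncountably many nowhere algebraic functions $f:[0,1]\to\mathbb R$ with the following properties.
\begin{itemize}
\item[$(i)$] The function $f$ is of class $C^s$ for all $s<\sigma$, and of class $C^\sigma$ if $\sigma\notin\mathbb N$. Moreover, $\Vert f-g\Vert_{C^k}<\varepsilon$.
\item[$(ii)$] For every algebraic number $\alpha\in[0,1]$ of degree at most $d$, we have $f(\alpha)\in\mathbb Q$ and $\den f(\alpha)\ll H(\alpha)^t$.
\end{itemize}
\end{theo}

Let $s_{d,D}(t)$ be the supremum of the numbers $s$ for which the Problem has a solution of class $C^s$. Theorems \ref{theo:1} and \ref{theo:2} give
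\begin{equation}\label{eq:sdD}
s_{1,1}(t)=t\quad(t>2),\qquad\qquad \frac td\le s_{d,D}(t)\le(2D-1)t\quad(t>2d),
\end{equation}
and the first supremum is attained when $t\notin\mathbb N$. We do not know the exact value of $s_{d,D}(t)$ when $(d,D)\neq(1,1)$.

Let us explain the factor $2$ gained on \cite{lms}. Like the authors of that paper, we fix the values $f(p/q)$ by order of increasing denominators, by means of bumps of width about $q^{-2}$. (Inductive rounding of this kind is classical; see for instance Hall \cite{hall}.) In class $C^k$, such a bump moves $f(p/q)$ by at most about $q^{-2k}$. The fractions of denominator at most $q^t$ have mean spacing about $q^{-2t}$, but they leave gaps as long as $q^{-t}$ around the fractions of small denominator. Rounding in the worst case requires $t>2k$. To reach $t>k$, we must prevent {\em all} the values from falling into long gaps, and this has to be arranged many steps before they are fixed. Removing dangerous intervals scale by scale is a familiar idea in Diophantine approximation \cite{bpv,ps}. We do it with a weight function, in the manner of Erd\H{o}s and Selfridge \cite{es}.

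\medskip

\noindent{\bf{\em $\bullet$ The three regimes in class $C^k$.}}
For integral orders of differentiability, we can also treat the class $C^1$ and the critical exponent itself.

\begin{theo}\label{theo:3}
Let $k\ge1$ be an integer and let $t\ge0$.
\begin{itemize}
\item[$(i)$] If $t<k$, then $E(k,t)$ is the set of rational splines of class $C^k$ and of degree at most $t$.
\item[$(ii)$] If $t=k$, then $E(k,t)$ is countable.
\item[$(iii)$] If $t>k$, then $E(k,t)$ contains uncountably many nowhere algebraic functions.
\end{itemize}
In particular, $E(k,t)$ is uncountable if and only if $t>k$.
\end{theo}

By Theorem \ref{theo:1}$(ii)$, the functions in $(iii)$ are not of class $C^s$ on any subinterval when $s>t$. They are thus nowhere analytic. Two finer questions remain open. We do not know whether $E(k,k)$ consists of rational splines only. For $1<t\le2$, our results give only $1\le s_{1,1}(t)\le t$ on the H\"older scale.

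\medskip

\noindent{\bf{\em $\bullet$ Conditions on the derivatives.}}
The last part of the Problem has a positive answer too.

\begin{theo}\label{theo:4}
Let $d,k\ge1$ be integers and let $t>2dk$. There exist uncountably many nowhere algebraic functions $f:[0,1]\to\mathbb R$ of class $C^k$ such that, for every algebraic number $\alpha\in[0,1]$ of degree at most $d$, the numbers $f(\alpha),f'(\alpha),\ldots,f^{(k)}(\alpha)$ are rational and have a common denominator $\ll H(\alpha)^t$.
\end{theo}

This is much easier than Theorem \ref{theo:2}. It needs only the construction of \cite{lms} and Liouville's inequality, and we do not claim that the exponent is optimal.

\medskip

The four theorems are proved in this order, in \S\ref{sec:1} to \S\ref{sec:4}.

\section{Proof of Theorem \ref{theo:1}}\label{sec:1}

Let $f$ be as in $(i)$, and set $n:=2D-1$ and $r:=\lfloor s\rfloor$. For an integer $m\ge1$, let
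$$
\nu:=(m+1)(n+1),\qquad \mu:=m+rn+1,\qquad \kappa:=2s\mu/\nu.
$$
As $m\to+\infty$, we have $D\kappa\to s$. Since $nt<s$, we can fix $m$ such that
\begin{equation}\label{eq:kappa}
D\kappa+nt<2s.
\end{equation}
We then fix an integer $M>(m+n)\mu+2mn$, and we set
$$
\mathcal U:=\{0,1,\ldots,M\}\cup\{1/2,1/3,\ldots,1/M\}.
$$
In this section, implied constants may depend on $f,s,t,D,m$ and $M$, but on nothing else. We write $\Vert F\Vert$ for the largest modulus of the coefficients of a polynomial $F$.

\subsection{Marked points of a Farey interval}

A {\em Farey interval} is a closed interval $J\subset[0,1]$ whose endpoints $p/N$ and $p'/N'$ satisfy $\vert pN'-p'N\vert=1$. We label them so that $N\ge N'$. For $u\ge0$, the point
$$
x_J(u):=\frac{p+up'}{N+uN'}
$$
belongs to $J$ and, with $\rho:=N'/N\in(0,1]$, we have
\begin{equation}\label{eq:xu}
x_J(u)-\frac pN=\pm\frac{u}{N^2(1+\rho u)}.
\end{equation}
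The {\em marked points} of $J$ are the $x_J(u)$ for $u\in\mathcal U$. They are distinct rational numbers of denominator at most $(M+1)N$.

The mediant $(p+p')/(N+N')$ cuts $J$ into two Farey intervals, its {\em children}. Let $J_1$ be the one that contains $p'/N'$ and let $J_2$ be the other one. For $j=0,\ldots,M-1$, we have
$$
x_{J_1}(j)=x_J(j+1)\quad\textup{and}\quad x_{J_2}(j)=x_J\big(1/(j+1)\big).
$$
Hence {\em $J$ shares at least $M$ marked points with each of its children}.

\subsection{An irreducible curve through the marked points}

\begin{lem}\label{lem:curve}
There exists an integer $N_0$ with the following property. For every Farey interval $J$ with $N\ge N_0$, there is an irreducible polynomial $G_J\in\mathbb Q[X,Y]$ such that $\deg_XG_J\le m$, $1\le\deg_YG_J\le n$, and $G_J(x,f(x))=0$ at every marked point $x$ of $J$.
\end{lem}

\begin{proof}
For $u\in\mathcal U$, we set $y_u:=f(x_J(u))$. Taylor's formula of order $r$ at $p/N$ and Eq.~\eqref{eq:xu} provide $A\in\mathbb R[U]$, with $\deg A\le r$ and $\Vert A\Vert\ll1$, such that
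$$
y_u=\frac{A(u)}{(1+\rho u)^r}+O(N^{-2s})\qquad(u\in\mathcal U).
$$
Let $\mathcal P$ be the set of $F\in\mathbb Z[U,Y]$ with $\deg_UF\le m$ and $\deg_YF\le n$. For $F\in\mathcal P$, let
$$
F^\sharp(U):=(1+\rho U)^{rn}F\Big(U,\frac{A(U)}{(1+\rho U)^r}\Big).
$$
This is a real polynomial of degree less than $\mu$. It depends linearly on $F$, it satisfies $\Vert F^\sharp\Vert\ll\Vert F\Vert$, and
\begin{equation}\label{eq:sharp}
F(u,y_u)=(1+\rho u)^{-rn}F^\sharp(u)+O\big(\Vert F\Vert N^{-2s}\big)\qquad(u\in\mathcal U).
\end{equation}

Set $K:=N^\kappa$. We claim that if $G\in\mathcal P$ satisfies
\begin{equation}\label{eq:small}
\Vert G\Vert\ll K\quad\textup{and}\quad\Vert G^\sharp\Vert\ll KN^{-2s},
\end{equation}
and if $N$ is large enough in terms of the implied constants, then $G(u,y_u)=0$ for all $u\in\mathcal U$. Assume that $G(u,y_u)\neq0$, and let $P(Y):=\den(u)^mG(u,Y)\in\mathbb Z[Y]$. Let $a$ be the leading coefficient of the minimal polynomial of $y_u$. Then $a^n\prod_yP(y)$, where $y$ runs through the conjugates of $y_u$, is a non-zero integer. Since $\vert a\vert\prod_y\max(1,\vert y\vert)\ll H(y_u)\ll N^t$, it follows from \eqref{eq:sharp} and \eqref{eq:small} that
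$$
1\ll\vert G(u,y_u)\vert K^{D-1}N^{nt}\ll N^{D\kappa+nt-2s}.
$$
By \eqref{eq:kappa}, this is false for large $N$, which proves the claim.

More than $K^\nu$ elements of $\mathcal P$ have all their coefficients in $[0,K]$, and the map $F\mapsto F^\sharp$ sends them into a cube of $\mathbb R^\mu$ of side $\ll K$. We cut this cube into $\lfloor K^{\nu/\mu}\rfloor^\mu$ equal cubes. The box principle gives a non-zero $F\in\mathcal P$ such that $\Vert F\Vert\le K$ and
$$
\Vert F^\sharp\Vert\ll K^{1-\nu/\mu}=KN^{-2s}.
$$
By the claim, $F(u,y_u)=0$ for all $u\in\mathcal U$.

The polynomial $F$ has at most $m+n$ non-constant irreducible factors in $\mathbb Z[U,Y]$. As $M>(m+n)\mu$, one of them, say $G$, vanishes at $(u,y_u)$ for at least $\mu$ values of $u\in\mathcal U$. Gelfond's inequality for the factors of a polynomial \cite[\S1.6]{bg} gives $\Vert G\Vert\ll\Vert F\Vert\le K$. By \eqref{eq:sharp}, we have $G^\sharp(u)\ll KN^{-2s}$ at these $\mu$ values of $u$. They belong to the fixed finite set $\mathcal U$ and $\deg G^\sharp<\mu$, so that Lagrange's interpolation formula yields $\Vert G^\sharp\Vert\ll KN^{-2s}$. We can thus apply the claim a second time: the irreducible polynomial $G$ vanishes at {\em all} the points $(u,y_u)$, $u\in\mathcal U$. In particular $\deg_YG\ge1$, because $M>m$.

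Finally, we return to the variable $X=x_J(U)$ by setting
$$
G_J(X,Y):=(N'X-p')^{\deg_UG}\,G\Big(\frac{p-NX}{N'X-p'},Y\Big).
$$
An invertible homographic change of the first variable preserves the irreducibility of a polynomial that involves $Y$. Hence $G_J$ has the required properties.
\end{proof}

\subsection{End of the proof}

$(i)$ We cut $[0,1]$ at its mediant, then each piece at its own mediant, and so on $N_0$ times. We obtain finitely many Farey intervals, all of them with $N\ge N_0$. Let $J$ be one of them.

Let $J'$ be a child of $J$. The resultant of $G_J$ and $G_{J'}$ with respect to $Y$ has degree at most $2mn$ in $X$. It vanishes at the common marked points of $J$ and $J'$, and there are at least $M>2mn$ of those. Hence it is identically zero, and the irreducible polynomials $G_J$ and $G_{J'}$ are proportional. By induction, $G_{J''}$ is proportional to $G_J$ for every descendant $J''$ of $J$.

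Every rational number in the interior of $J$ appears at some step of the subdivision by mediants, and it is then the marked point $x_{J''}(0)$ of a descendant $J''$. Therefore $G_J(x,f(x))=0$ at all these numbers, and on the whole of $J$ by continuity. The product of the finitely many polynomials $G_J$ vanishes on the graph of $f$, which proves $(i)$.

\medskip

$(ii)$ Since $f$ is bounded, \eqref{eq:den} implies that $H(f(p/q))\ll q^t$. We apply the above with $D=n=1$. Then $G_J=Q(X)Y-P(X)$, where $P$ and $Q$ are coprime and $Q\ne0$. A zero of $Q$ in $J$ would be a zero of $P$, so that there is none and $f=R:=P/Q$ on $J$. We have $H(R(x))\gg_R H(x)^{\deg R}$ for $x\in\mathbb Q\cap J$ by \cite[Theorem B.2.5]{hs}, whence $\deg R\le t$.

\medskip

$(iii)$ Let $P_1/Q_1$ and $P_2/Q_2$ be two consecutive pieces of the spline $f$, in lowest terms. At their common endpoint, their derivatives agree up to the order $2\lfloor t\rfloor$. Thus $P_1Q_2-P_2Q_1$ has a zero of order greater than $2\lfloor t\rfloor$, while its degree is at most $2\lfloor t\rfloor$. The two pieces are therefore equal.

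\section{Proof of Theorem \ref{theo:2}}\label{sec:2}

We have $\sigma>2$. We set $K:=160000$ and we fix an integer $L\ge10$ such that
\begin{equation}\label{eq:L}
40KL^{1-\sigma/2}\log L\le\frac12\quad\textup{and}\quad 6400L^{-\sigma}\le\frac1{200}.
\end{equation}
Let $\delta_n:=L^{-n}$ and $\theta:=L^{-\sigma}$. The construction starts at a step $n_0\ge1$, which will be taken large in terms of $\varepsilon$ and $k$.

\subsection{Levels, cells and functions to be avoided}\label{ssec:levels}

By Liouville's inequality and the separation of the roots of an integer polynomial \cite[Appendix A]{bugeaud}, there exists $c_d>0$ such that
$$
\vert\alpha-\beta\vert\ge c_d\max(H(\alpha),H(\beta))^{-2d}
$$
for any distinct algebraic numbers $\alpha,\beta$ of degree at most $d$. For $n\ge n_0$, let $X_n$ be the finite set of algebraic numbers $\alpha\in[0,1]$ of degree at most $d$ such that $H(\alpha)^{2d}\le c_dL^n$. We also set $X_{n_0-1}:=\emptyset$. Then {\em two distinct points of $X_n$ are at distance at least $\delta_n$}. The points of $X_N\setminus X_{N-1}$ are said to have {\em level} $N$. A point $\alpha$ of level $N$ satisfies
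\begin{equation}\label{eq:level}
\delta_N^{-1}\ll H(\alpha)^{2d},
\end{equation}
where the implied constant depends only on $d$, $L$ and $n_0$.

The {\em cells of order $n$} are the intervals $[i\delta_n,(i+1)\delta_n)$ for $i=0,\ldots,L^n$. They cover $[0,1]$, and each cell of order $n+1$ lies in a cell of order $n$. For $x\in\mathbb R$ and $n\ge n_0$, we define
$$
\rho_n(x):=\min\Big(1,\frac{\dist(x,X_n)}{\delta_n}\Big),\qquad
\mu_n(x):=\min\Big(1,\frac{\dist(x,X_{n-1})}{\delta_n}\Big),
$$
$$
\lambda_n(x):=\min\big(L,1/\rho_n(x)\big),\qquad U_n(x):=\delta_n^\sigma\mu_n(x),
$$
with the conventions $\dist(x,\emptyset)=1/0=+\infty$. It follows from the definitions that
\begin{equation}\label{eq:mu}
\rho_n\le\mu_n,\qquad 1\le\lambda_n\le L,\qquad \mu_{n+1}=\min(1,L\rho_n)=\rho_n\lambda_n.
\end{equation}
Up to a constant, $U_n(x)$ will be the distance by which the value at $x$ can still move from step $n$ on. The factor $\lambda_n(x)$ accounts for the fact that this value is hard to move when $x$ is close to a point that is already fixed.

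Let $(R_i)_{i\ge1}$ be any sequence of continuous functions, each $R_i$ being defined on a closed interval $V_i\subset[0,1]$ of positive length. We shall construct a function $f$ that satisfies $(i)$, $(ii)$ and
\begin{equation}\label{eq:diag}
\forall i\ge1,\quad f\vert_{V_i}\neq R_i.
\end{equation}
This is enough. Indeed, only countably many continuous functions are algebraic on an interval with rational endpoints, and if they all occur among the $R_i$'s, then $f$ is nowhere algebraic. Moreover, any countable set of solutions can be added to the $R_i$'s, so that the set of solutions is uncountable.

We choose integers $n_0\le\ell_1<\ell_2<\cdots$ such that $V_i$ contains a cell of order $\ell_i$. In this cell, we choose a point $y_i$ such that $\rho_{\ell_i}(y_i)\ge1/4$. Among two points of the cell at distance $\delta_{\ell_i}/2$, at least one has this property.

\subsection{The perturbations}\label{ssec:bumps}

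Let $\psi:\mathbb R\to[0,1]$ be a smooth function, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. For a cell $J$ of order $n$ and center $e_J$, let
$$
\varphi_J(x):=\psi\Big(\frac{x-e_J}{2\delta_n}\Big)\prod_{\substack{z\in X_n\\ \vert z-e_J\vert<2\delta_n}}\frac{x-z}{\delta_n}.
$$
The support of $\varphi_J$ meets no cell of order $n$ other than $J$ and its two neighbours, and a real number lies in at most two of these supports. The product has at most four factors. On the support, each of them has modulus at most $3$, and all but possibly the smallest have modulus at least $1/2$. The smallest has modulus $\rho_n(x)$ if $\rho_n(x)<1$, while all of them have modulus at least $1$ if $\rho_n(x)=1$. Consequently,
\begin{equation}\label{eq:phi}
\vert\varphi_J\vert\le81\rho_n\ \textup{ on }\mathbb R,\qquad \vert\varphi_J\vert\ge\rho_n/8\ \textup{ on }J.
\end{equation}

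We set $f_{n_0}:=g$ and, for $n\ge n_0$,
\begin{equation}\label{eq:step}
f_{n+1}(x):=f_n(x)+\sum_{z\textup{ of level }n}r_z\,\psi\Big(\frac{x-z}{\delta_n}\Big)+\delta_n^\sigma\sum_{J\textup{ of order }n}c_J\varphi_J(x),
\end{equation}
where the real numbers $r_z$ and $c_J$ are still to be chosen, subject to $\vert r_z\vert\le\delta_n^\sigma$ and $\vert c_J\vert\le1$. The first sum rounds the values at the points of level $n$. The second one prepares the rounding at the higher levels. The following three facts hold for every such choice.

First, for each $j\ge0$, we have $\vert(f_{n+1}-f_n)^{(j)}\vert\le C_j\delta_n^{\sigma-j}$ on $\mathbb R$, where $C_j$ depends only on $j$ and $\psi$. Hence $f_n$ converges to a function $f$ in $C^j$ for every integer $j<\sigma$, and $\Vert f-g\Vert_{C^k}<\varepsilon$ if $n_0$ is large enough, which we now assume. If $s\le\sigma$ is not an integer and $j=\lfloor s\rfloor$, then
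$$
\big\vert(f-g)^{(j)}(x)-(f-g)^{(j)}(y)\big\vert\ll\sum_{n\ge n_0}\delta_n^{s-j}\min\Big(1,\frac{\vert x-y\vert}{\delta_n}\Big)\ll\vert x-y\vert^{s-j}.
$$
Thus $f$ satisfies $(i)$.

Secondly, the functions $\varphi_J$ of order $n$ vanish on $X_n$, and the bump centered at $z$ vanishes at the other points of $X_n$. Therefore,
\begin{equation}\label{eq:final}
f(z)=f_n(z)+r_z\quad\textup{for every $z$ of level $n$}.
\end{equation}

Thirdly, the bumps of the first sum in \eqref{eq:step} have disjoint supports, on which $\mu_n\ge1/2$. With \eqref{eq:mu} and \eqref{eq:phi}, this gives $\vert f_{n+1}-f_n\vert\le2U_n+162U_n$. Since $U_{n+1}\le L^{1-\sigma}U_n\le U_n/10$ by \eqref{eq:mu}, we obtain
\begin{equation}\label{eq:drift}
\vert f_{n'}(x)-f_n(x)\vert\le199\,U_n(x)\qquad(n'\ge n\ge n_0,\ x\in\mathbb R).
\end{equation}

\subsection{Two lemmas}

For $n\le N$, let $\Lambda_{n,N}(x):=\prod_{i=n}^{N-1}\lambda_i(x)$. This product can be as large as $L^{N-n}$, but it is much smaller on average.

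\begin{lem}\label{lem:count}
For all $N\ge n\ge n_0$ and every cell $J$ of order $n$, we have
$$
\sum_{x\in X_N\cap J}\Lambda_{n,N}(x)\le(40L\log L)^{N-n}.
$$
\end{lem}

\begin{proof}
If $n=N$, the sum has at most one term, equal to $1$. By descending induction on $n$, it is enough to prove that
\begin{equation}\label{eq:children}
\sum_{J'}\sup_{J'}\lambda_n\le40L\log L,
\end{equation}
where $J'$ runs through the cells of order $n+1$ contained in $J$. At most three points $z\in X_n$ satisfy $\dist(z,J)<\delta_n$, and
$$
\sup_{J'}\lambda_n\le1+\sum_z\min\big(L,\delta_n/\dist(z,J')\big),
$$
the sum being over these points. Given $z$, the integer $j:=\lfloor\dist(z,J')/\delta_{n+1}\rfloor$ is less than $2L$, it takes each value for at most three cells $J'$, and the corresponding term is at most $L/\max(1,j)$. The left-hand side of \eqref{eq:children} is thus at most $L+9L(2+\log(2L))\le40L\log L$.
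\end{proof}

The second lemma will allow us to choose the $c_J$'s in all the cells at once.

\begin{lem}\label{lem:choice}
Let $c_0,\ldots,c_T$ be independent and uniformly distributed on $[-1,1]$. For $j=0,\ldots,T$, let $Z_j$ be a bounded non-negative Borel function of those $c_i$ for which $\vert i-j\vert\le1$. Then there exist values of $c_0,\ldots,c_T$ such that $Z_j\le27\,\mathbb E(Z_j)$ for every $j$.
\end{lem}

\begin{proof}
We fix $c_0,c_1,\ldots$ one after the other, and we follow the mean of each $Z_j$ over the variables that are not yet fixed. Fixing $c_i$ affects at most three of these means. By Markov's inequality, the probability that a given one becomes larger than three times its previous value is less than $1/3$. We choose a value of $c_i$ for which this happens to none of them. Each mean is affected at most three times, and the lemma follows.
\end{proof}

\subsection{Obstacles and their weights}

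We set
$$
B:=23L^{n_0\sigma/2},\qquad A:=4B/\theta,\qquad Q_N:=A\delta_N^{-\sigma/2}.
$$
Our aim is to make $f(x)$ a fraction of denominator at most $Q_N$ for every $x$ of level $N$. By \eqref{eq:level}, we have $Q_N\ll H(x)^{d\sigma}=H(x)^t$, so that this will prove $(ii)$.

An {\em obstacle} is a pair $(x,a/b)$, where $x$ has some level $N$ and $a/b$ is a fraction such that
$$
h:=\frac1{bQ_N}\ge\delta_N^\sigma.
$$
We want to keep $f_N(x)$ at a distance greater than $h$ from $a/b$. The {\em birth time} of the obstacle is the least integer $m\ge n_0$ such that $500b^2\delta_m^\sigma\le1$. We have $m\le N$, because $b^2\delta_N^\sigma\le A^{-2}\le1/500$. The obstacle is {\em active at time $n$} if $m\le n\le N$ and
$$
\Big\vert f_i(x)-\frac ab\Big\vert\le200\,U_i(x)\qquad\textup{for } i=m,\ldots,n.
$$
Whether it is active or not, its {\em weight} at time $n\in\{m,\ldots,N\}$ is
$$
w_n:=K^{N-n}\,h\,\delta_n^{-\sigma}\Lambda_{n,N}(x).
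$$
The weights have the three properties
\begin{equation}\label{eq:weights}
w_N\ge1,\qquad w_{n+1}=\frac{L^\sigma}{K\lambda_n(x)}\,w_n\le\frac{w_n}\theta\quad(n<N),\qquad h\le w_nU_n(x).
\end{equation}
The first two are clear. For the third one, we have $\mu_N(x)=1$ and $\mu_{i+1}\le\mu_i\lambda_i$ by \eqref{eq:mu}, whence $\mu_n(x)\Lambda_{n,N}(x)\ge1$.

\begin{lem}\label{lem:birth}
Let $m\ge n_0$. Every obstacle born at time $m$ satisfies $w_m\le\theta/2$. Moreover, whatever $f_m$ is, and for every cell $J$ of order $m$, the obstacles $(x,a/b)$ with $x\in J$ that are born and active at time $m$ have total weight at most $\theta/2$ at that time.
\end{lem}

\begin{proof}
Let $(x,a/b)$ be born at time $m$, with $x$ of level $N$. We have $1/b\le B\delta_m^{\sigma/2}$. Indeed, this follows from $b\ge1$ if $m=n_0$, and from $500b^2\delta_{m-1}^\sigma>1$ if $m>n_0$. Hence
$$
w_m\le\beta(x):=\frac BA\big(KL^{-\sigma/2}\big)^{N-m}\Lambda_{m,N}(x).
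$$
By Lemma \ref{lem:count} and \eqref{eq:L}, the sum of $\beta(x)$ over all the points $x\in J$ of level at least $m$ does not exceed
$$
\frac BA\sum_{N\ge m}\big(40KL^{1-\sigma/2}\log L\big)^{N-m}\le\frac{2B}A=\frac\theta2.
$$
This proves the first assertion. If $(x,a/b)$ and $(x,a'/b')$ are two distinct obstacles born at time $m$, then
$$
\Big\vert\frac ab-\frac{a'}{b'}\Big\vert\ge\frac1{bb'}\ge500\,\delta_m^\sigma>400\,U_m(x).
$$
For each $x$, at most one such obstacle is therefore active at time $m$, and the second assertion follows.
\end{proof}

\subsection{End of the proof}

We choose the parameters in \eqref{eq:step} by induction, so that the following holds for all $n\ge n_0$.

\medskip

\noindent$(\mathcal H_n)$\quad {\em For every cell $J$ of order $n$, the sum of the weights $w_n$ of the obstacles $(x,a/b)$ with $x\in J$ that are active at time $n$ is at most $\theta$.}

\medskip

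Lemma \ref{lem:birth} gives $(\mathcal H_{n_0})$. Assume that $f_{n_0},\ldots,f_n$ are constructed and satisfy $(\mathcal H_{n_0}),\ldots,(\mathcal H_n)$. Since $w_N\ge1>\theta$, an obstacle $(x,a/b)$ can be active at time $n$ only if $x$ has level greater than $n$.

\medskip

\noindent{\em Choice of the $r_z$'s.} Let $z$ be of level $n$. By Dirichlet's theorem, there is a fraction $a/b$ such that
\begin{equation}\label{eq:dirichlet}
b\le Q_n\quad\textup{and}\quad\Big\vert f_n(z)-\frac ab\Big\vert\le h=\frac1{bQ_n}.
\end{equation}
Suppose that $(z,a/b)$ is an obstacle, born at time $m$. It is not active at time $n$, so that there is a first time $i\in\{m,\ldots,n\}$ at which it is not active. We have $w_i\le1$: this follows from Lemma \ref{lem:birth} if $i=m$, and from $(\mathcal H_{i-1})$ and \eqref{eq:weights} if $i>m$. Hence $h\le U_i(z)$ by \eqref{eq:weights}. With \eqref{eq:drift}, we obtain
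$$
\Big\vert f_n(z)-\frac ab\Big\vert>200\,U_i(z)-199\,U_i(z)\ge h,
$$
which contradicts \eqref{eq:dirichlet}. Thus $(z,a/b)$ is not an obstacle, {\em i.e.} $h<\delta_n^\sigma$. We can therefore take $r_z:=a/b-f_n(z)$, and \eqref{eq:final} gives $f(z)=a/b$ with $b\le Q_n$, as desired.

\medskip

\noindent{\em Choice of the $c_J$'s.} Let the $c_J$'s of order $n$ be independent and uniformly distributed on $[-1,1]$. Let $J$ be a cell of order $n$, let $x\in J\setminus X_n$ and let $y\in\mathbb R$. When the other variables are fixed, $f_{n+1}(x)$ is an affine function of $c_J$, whose slope has modulus at least $\delta_n^\sigma\rho_n(x)/8$ by \eqref{eq:phi}. Since $U_{n+1}=L^{-\sigma}\delta_n^\sigma\rho_n\lambda_n$, it follows that
\begin{equation}\label{eq:proba}
\mathbb P\big(\vert f_{n+1}(x)-y\vert\le200\,U_{n+1}(x)\big)\le1600L^{-\sigma}\lambda_n(x).
\end{equation}

Let $S_J$ be the sum of the weights $w_{n+1}$ of the obstacles $(x,a/b)$ with $x\in J$ that are active at both times $n$ and $n+1$. By \eqref{eq:weights} and $(\mathcal H_n)$, we have $S_J\le1$. By \eqref{eq:weights} and \eqref{eq:proba}, an obstacle that is active at time $n$ contributes at most $1600w_n/K=w_n/100$ to $\mathbb E(S_J)$. Hence $\mathbb E(S_J)\le\theta/100$.

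If $n=\ell_i$ for some $i$ and $y_i\in J$, let $I_J$ be the indicator function of the event
$$
\vert f_{n+1}(y_i)-R_i(y_i)\vert\le200\,U_{n+1}(y_i).
$$
Otherwise, let $I_J:=0$. As $\lambda_{\ell_i}(y_i)\le4$, we have $\mathbb E(I_J)\le1/200$ by \eqref{eq:proba} and \eqref{eq:L}.

The function $Z_J:=S_J/\theta+I_J$ depends only on the variables attached to $J$ and to its neighbours. By Lemma \ref{lem:choice}, we can choose the $c_J$'s so that, for every $J$,
$$
Z_J\le27\Big(\frac1{100}+\frac1{200}\Big)<\frac12.
$$
This means that $S_J\le\theta/2$ and $I_J=0$. An obstacle that is active at time $n+1$ either was active at time $n$ or is born at time $n+1$. Therefore, $(\mathcal H_{n+1})$ follows from the bound on $S_J$ and from Lemma \ref{lem:birth}. Finally, if $n=\ell_i$, the vanishing of $I_J$ and \eqref{eq:drift} give $\vert f(y_i)-R_i(y_i)\vert>U_{n+1}(y_i)\ge 0$, so that \eqref{eq:diag} holds. Theorem \ref{theo:2} is proved.

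\section{Proof of Theorem \ref{theo:3}}\label{sec:3}

$(i)$ This is Theorem \ref{theo:1}$(ii)$, together with the fact that a rational spline of degree at most $t$ satisfies \eqref{eq:den}.

\medskip

$(ii)$ For an integer $c\ge1$, let $E_c$ be the set of $f\in E(k,k)$ such that $\den f(p/q)\le cq^k$ for all $p/q\in[0,1]$. We shall prove that the difference $h$ of two distinct elements of $E_c$ satisfies
\begin{equation}\label{eq:discrete}
\max\big(\Vert h\Vert_\infty,\Vert h^{(k)}\Vert_\infty\big)\ge c^{-2}4^{-k^2}.
\end{equation}
Since $C^k([0,1])$ is separable, it will follow that each $E_c$ is countable, and so is their union $E(k,k)$.

Let $p/q\in[0,1]$ have the least denominator among the fractions at which $h$ does not vanish. Then $\vert h(p/q)\vert\ge c^{-2}q^{-2k}$, which gives \eqref{eq:discrete} if $q\le2^k$. Assume that $q>2^k$. For $i=0,\ldots,k-1$, one of the two congruences $pq_i\equiv\pm2^i\bmod q$ has a solution with $q/2\le q_i<q$. Let $p_i$ be an integer such that $\vert pq_i-p_iq\vert=2^i$, and let $x_i$ be the quotient of $p_i$ by $q_i$. We have
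$$
\frac{2^i}{q^2}<\Big\vert\frac pq-x_i\Big\vert\le\frac{2^{i+1}}{q^2}\le\frac1q.
$$
Hence $x_0,\ldots,x_{k-1}$ are distinct points of $[0,1]$. They are zeros of $h$ because their denominators are less than $q$. The remainder formula for Lagrange interpolation now gives
$$
c^{-2}q^{-2k}\le\vert h(p/q)\vert\le\frac{\Vert h^{(k)}\Vert_\infty}{k!}\prod_{i=0}^{k-1}\Big\vert\frac pq-x_i\Big\vert\le2^{k(k+1)/2}q^{-2k}\Vert h^{(k)}\Vert_\infty,
$$
and \eqref{eq:discrete} follows.

\medskip

$(iii)$ If $k\ge2$, we apply Theorem \ref{theo:2} with $d=1$. Let $k=1$, and let $(R_i)_{i\ge1}$ and $(V_i)_{i\ge 1}$ be as in \S\ref{ssec:levels}. As explained there, it is enough to construct a function $f$ of class $C^1$ that satisfies \eqref{eq:diag} and, for all $p/q\in[0,1]$,
\begin{equation}\label{eq:qlog}
f(p/q)\in\mathbb Q\quad\textup{and}\quad\den f(p/q)\le q\log(3q).
\end{equation}
We use piecewise homographic diffeomorphisms of class $C^1$, like those of Thurston's model of Thompson's group.

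Let $a\neq1$ be a rational number close to $1$, and define $b$ by $(1+a)(1+b)=4$. Let $\omega$ be the function that takes the values $1,1/a,1/b,1$ at $0,\frac13,\frac23,1$ and is affine between these points. We set
$$
\vartheta(u):=\int_0^u\frac{dv}{\omega(v)^2}\qquad(0\le u\le1).
$$
Then $\vartheta(1)=(a+ab+b)/3=1$ and $\vartheta'(0)=\vartheta'(1)=1$. Thus $\vartheta$ is a $C^1$ diffeomorphism of $[0,1]$, different from the identity, and it tends to the identity in $C^1$ as $a\to1$. It is a rational spline of degree $1$, so that $\den\vartheta(u)\le c(a)\den u$ for some $c(a)\ge1$ and all rational $u\in[0,1]$.

We say that a Farey interval $J=[p/q,p'/q']$ is {\em balanced} if $1/2\le q'/q\le2$. Every Farey interval has a balanced child. Hence every $V_i$ contains balanced intervals with $\min(q,q')$ arbitrarily large. For a balanced interval $J$, let
$$
\gamma(u):=\frac{(1-u)p+up'}{(1-u)q+uq'},
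$$
and let $\vartheta_J$ be equal to $\gamma\circ\vartheta\circ\gamma^{-1}$ on $J$ and to the identity elsewhere. Since $\gamma'(u)=((1-u)q+uq')^{-2}$, the function $\vartheta_J$ is a $C^1$ diffeomorphism of $[0,1]$, and it tends to the identity in $C^1$ as $a\to1$, uniformly in $J$. For rational $u\in[0,1]$, the condition $p'q-pq'=1$ implies that $\den\gamma(u)=((1-u)q+uq')\den u$. Therefore, all the rational numbers in $J$ have denominator at least $\min(q,q')$, and
$$
\den\vartheta_J(x)\le2c(a)\den x\qquad(x\in\mathbb Q\cap[0,1]).
$$
The point is that this bound does not depend on $J$.

Let $f_0$ be the identity. Assume that $f_{i-1}$ is a $C^1$ diffeomorphism of $[0,1]$ that satisfies \eqref{eq:qlog}, as well as $\den f_{i-1}(x)\le C\den x$ for some $C$ and all rational $x$. Assume also that we have rational points $x_j\in V_j$ with $f_{i-1}(x_j)\neq R_j(x_j)$ for $j<i$. If $f_{i-1}\vert_{V_i}\neq R_i$, we set $f_i:=f_{i-1}$. Otherwise, using the uniform continuity of $f_{i-1}'$, we first choose $a$ so that
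$$
\Vert f_{i-1}\circ\vartheta_J-f_{i-1}\Vert_{C^1}\le2^{-i}
$$
for all balanced $J$. We then choose a balanced $J\subset V_i$ such that $\min(q,q')$ is greater than $i$, than $\exp(2c(a)C)$ and than the denominators of $x_1,\ldots,x_{i-1}$, and we set $f_i:=f_{i-1}\circ\vartheta_J$. In both cases, $f_i$ satisfies \eqref{eq:qlog} and a bound $\den f_i(x)\le C'\den x$. It agrees with $f_{i-1}$ at $x_1,\ldots,x_{i-1}$, and it differs from $R_i$ at some rational point $x_i\in V_i$.

The sequence $(f_i)_{i\ge0}$ converges in $C^1$, and it is eventually constant at each rational point. Its limit satisfies \eqref{eq:diag} and \eqref{eq:qlog}.

\section{Proof of Theorem \ref{theo:4}}\label{sec:4}

We use the sets $X_n$ and the functions $R_i$ of \S\ref{ssec:levels}, this time with $L=10$ and $n_0=1$, and the function $\psi$ of \S\ref{ssec:bumps}. Let $\tau:=t/(2d)>k$ and $B_n:=\lceil\delta_n^{-\tau}\rceil$. We choose pairwise distinct rational points $z_i\in V_i$. We set $f_1:=0$ and
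$$
f_{n+1}(x):=f_n(x)+\sum_{z\textup{ of level }n}\psi\Big(\frac{x-z}{\delta_n}\Big)\sum_{j=0}^kr_{z,j}\frac{(x-z)^j}{j!},
$$
where $0\le r_{z,j}<2/B_n$ is such that $B_n\big(f_n^{(j)}(z)+r_{z,j}\big)\in\mathbb Z$. There are two possible values for each $r_{z,j}$. If $z=z_i$, we choose $r_{z,0}$ so that $f_n(z)+r_{z,0}\neq R_i(z)$.

The bumps have disjoint supports, so that $\Vert f_{n+1}-f_n\Vert_{C^k}\ll\delta_n^{\tau-k}$. Hence $f_n$ converges in $C^k$ to a function $f$. Let $z$ be of level $n$. The bump centered at $z$ is equal to $1$ near $z$, and each of the other bumps of level at least $n$ vanishes near $z$. Therefore,
$$
f^{(j)}(z)=f_n^{(j)}(z)+r_{z,j}\in\frac1{B_n}\mathbb Z\qquad(0\le j\le k),
$$
and $B_n\ll H(z)^t$ by \eqref{eq:level}. Since $f(z_i)\neq R_i(z_i)$ for every $i$, condition \eqref{eq:diag} holds, and we conclude as in \S\ref{ssec:levels}.

\begin{thebibliography}{99}

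\bibitem{bpv} D. Badziahin, A. Pollington, S. Velani, {\em On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. {\bf 174} (2011), 1837--1883.

\bibitem{bg} E. Bombieri, W. Gubler, {\em Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{bp} E. Bombieri, J. Pila, {\em The number of integral points on arcs and ovals}, Duke Math. J. {\bf 59} (1989), 337--357.

\bibitem{bugeaud} Y. Bugeaud, {\em Approximation by Algebraic Numbers}, Cambridge University Press, 2004.

\bibitem{es} P. Erd\H{o}s, J. L. Selfridge, {\em On a combinatorial game}, J. Combin. Theory Ser. A {\bf 14} (1973), 298--301.

\bibitem{hall} R. R. Hall, {\em On pseudo-polynomials}, Mathematika {\bf 18} (1971), 71--77.

\bibitem{hs} M. Hindry, J. H. Silverman, {\em Diophantine Geometry: An Introduction}, Springer, 2000.

\bibitem{lmmt} J. Lelis, D. Marques, C. G. Moreira, P. Trojovsk\'y, {\em A note on transcendental analytic functions with rational coefficients mapping $\mathbb Q$ into itself}, Proc. Japan Acad. Ser. A {\bf 100} (2024), 43--45.

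\bibitem{lms} J. Lelis, C. G. Moreira, E. Silva, {\em On $C^k$-functions mapping $\mathbb Q$ into itself and Mahler's problem on Liouville numbers}, preprint (2026), arXiv:2607.24427.

\bibitem{lombardo} D. Lombardo, {\em On the analytic bijections of the rationals in $[0,1]$}, Rend. Lincei Mat. Appl. {\bf 28} (2017), 65--83.

\bibitem{mahler} K. Mahler, {\em Some suggestions for further research}, Bull. Austral. Math. Soc. {\bf 29} (1984), 101--108.

\bibitem{maillet} E. Maillet, {\em Introduction \`a la th\'eorie des nombres transcendants et des propri\'et\'es arithm\'etiques des fonctions}, Gauthier-Villars, Paris, 1906.

\bibitem{marques1} D. Marques, {\em Height rigidity for entire functions}, preprint (2026), arXiv:2608.15891.

\bibitem{marques2} D. Marques, {\em A negative answer to Mahler's question on Liouville numbers}, preprint (2026), arXiv:2609.14202.

\bibitem{mm} D. Marques, C. G. Moreira, {\em On a variant of a question proposed by K. Mahler concerning Liouville numbers}, Bull. Aust. Math. Soc. {\bf 91} (2015), 29--33.

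\bibitem{pz} A. Perelli, U. Zannier, {\em On recurrent mod $p$ sequences}, J. reine angew. Math. {\bf 348} (1984), 135--146.

\bibitem{ps} Y. Peres, W. Schlag, {\em Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. {\bf 42} (2010), 295--300.

\bibitem{pila} J. Pila, {\em Geometric postulation of a smooth function and the number of rational points}, Duke Math. J. {\bf 63} (1991), 449--463.

\end{thebibliography}

\noindent Keywords: Rational values of smooth functions, Heights, Farey intervals, Rational splines, Auxiliary polynomials.

\medskip

\noindent MSC 2020: 11J04, 11G50 (Primary); 11B57, 26A16, 41A15 (Secondary).

\end{document}
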